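\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Stability in Lorentzian optimal transport]{Sharp quantitative stability in Lorentzian optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that optimal transport on a globally hyperbolic spacetime of dimension $n$ is H\"older stable under perturbations of both marginals. The measures lie in a fixed compact set, and one source has bounded density. The supports need not be chronologically separated, mass may travel along light rays, and the dual problem may have no solution. For the $q$th power of the time separation, $0<q\leq 1$, the optimal value is H\"older continuous in the Prokhorov distance with exponent $q/n$, which is sharp for every $n\geq 2$. For $q<1$ the timelike part of an optimal coupling is also H\"older stable. Where the transport stays uniformly below the speed of light, the sharp exponent in $L^1$ is $1/n$ for every $n\geq 4$. The proofs compare the flux of mass through the levels of a potential with the volumes of causal diamonds.
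\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lorentzian optimal transport}

Let $(M,g)$ be a smooth, connected, time-oriented, globally hyperbolic spacetime of dimension $n\geq2$ and signature $(+,-,\dots,-)$. We write $x\leq y$ and $x\ll y$ for the causal and chronological relations. For $x\leq y$, let $\ell(x,y)$ be the time separation and $J(x,y):=\{z\mid x\leq z\leq y\}$ the causal diamond. Fix $0<q\leq 1$ and set
\begin{align*}
c(x,y):=\begin{cases}\ell(x,y)^q,&x\leq y,\\-\infty,&\text{otherwise}.\end{cases}
\end{align*}
Two compactly supported probability measures are \emph{causally related}, written $\mu\preceq\nu$, if they have a coupling concentrated on $\{x\leq y\}$. Their \emph{Lorentz--Wasserstein time separation} $\ell_q(\mu,\nu)$ is then defined by
\begin{align}\label{eqn: problem}
\ell_q(\mu,\nu)^q:=\max\Big\{\int c\,d\pi \Bigm| \pi\text{ is a coupling of }\mu\text{ and }\nu\Big\},
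\end{align}
and the maximizers are called \emph{optimal couplings}. This problem \cite{EM,Suhr} underlies the synthetic theory of timelike Ricci curvature and of the Einstein equations \cite{McCann,MS,CM}.

We ask how the value and the maximizers of \eqref{eqn: problem} depend on the marginals. For a Lipschitz cost the value is trivially Lipschitz, and limits of optimal couplings are optimal. Both statements fail for \eqref{eqn: problem}. An arbitrarily small displacement can make a causal pair spacelike, and this can force mass far away to be rerouted. We show that a density bound on one source restores stability, and we determine the rate.

Throughout, we fix a compact set $K\subset M$, a number $\Lambda>0$, and a complete Riemannian metric $h$ on $M$, with norm $|\cdot|$, distance $d$ and volume $\vol$. The set of Borel probability measures on $K$ is $\mathcal P(K)$. The Lebesgue measure of $H\subset\R$ is also written $|H|$.

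\subsection{Statement of results}

We measure perturbations in the Prokhorov distance $d_P$, which metrizes weak convergence on $\mathcal P(K)$. By Strassen's theorem, $d_P(\mu_0,\mu_1)\leq\eta$ if and only if there are random points $X_i$ with laws $\mu_i$ such that $\PP(d(X_0,X_1)>\eta)\leq\eta$. Our hypothesis on $\mu_0,\mu_1,\nu_0,\nu_1\in\mathcal P(K)$ and $\eta\in(0,1]$ is
\begin{align}\label{H}\tag{H}
\mu_0\leq\Lambda\vol,\qquad \mu_0\preceq\nu_0,\qquad \mu_1\preceq\nu_1,\qquad d_P(\mu_0,\mu_1)\leq\eta,\qquad d_P(\nu_0,\nu_1)\leq\eta .
\end{align}

\begin{defin}
A positive constant is \emph{universal} if it depends only on $(M,g,h)$, $K$, $\Lambda$ and $q$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ universal, and $a\asymp b$ if $a\lesssim b\lesssim a$.
\end{defin}

The first result concerns the optimal value.

\begin{thm}\label{thm: value}
Let $0<q\leq1$ and assume \eqref{H}. Then
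\begin{align*}
\big|\ell_q(\mu_0,\nu_0)^q-\ell_q(\mu_1,\nu_1)^q\big|\lesssim\eta^{q/n}.
\end{align*}
\end{thm}

The part of a coupling that moves along light rays cannot be stable, since it need not be unique. For example, let $\mu$ be uniform on a cube in Minkowski space and let $\nu$ be a distant translate of $\mu$ by a future null vector. Every causal coupling moves mass parallel to this vector, so all of them are optimal. We therefore consider the timelike part.

\begin{defin}
For $\Gamma\geq1$ let $S_\Gamma:=\{(x,y)\in K\times K\mid x\leq y,\ d(x,y)\leq\Gamma\ell(x,y)\}$. We also set
\begin{align*}
\alpha:=\frac{n}{4n-2q}>\frac14 .
\end{align*}
\end{defin}

In Minkowski space, membership in $S_\Gamma$ is a bound on the Lorentz factor of the segment from $x$ to $y$. For $q<1$ we have $n\alpha>1$ if $n\geq4$, and $n\alpha<1$ if $n=2,3$.

\begin{thm}\label{thm: couplings}
Let $0<q<1$, assume \eqref{H}, and let $\pi_i$ be an optimal coupling of $\mu_i$ and $\nu_i$. Let $(X_0,Y_0,X_1,Y_1)$ be any random quadruple such that $(X_i,Y_i)$ has law $\pi_i$ and $\PP(d(X_0,X_1)>\eta)\leq\eta$. Then for $i\in\{0,1\}$, $\Gamma\geq 1$ and $r>0$,
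\begin{align}\label{eqn: tail}
\PP\big((X_i,Y_i)\in S_\Gamma,\ \ell(X_i,Y_i)\geq r,\ d(Y_0,Y_1)\geq r\big)\leq C_\Gamma\,\frac{\eta^\alpha}{r^{\max(1,n\alpha)}},
\end{align}
where $C_\Gamma$ depends only on $\Gamma$ and universal quantities.
\end{thm}

Such quadruples exist by the gluing lemma. Only one of the two pairs is restricted in \eqref{eqn: tail}. Moreover $\ell(X_i,Y_i)\geq r$ implies $(X_i,Y_i)\in S_\Gamma$ once $\Gamma\geq\diam(K)/r$, so for fixed $r$ the rate $\eta^\alpha$ holds with no speed restriction. Integrating in $r$ gives an $L^1$ estimate.

\begin{cor}\label{cor: L1}
In the setting of Theorem \ref{thm: couplings}, let $\mathcal A$ be the event that both $(X_0,Y_0)$ and $(X_1,Y_1)$ lie in $S_\Gamma$. Then
\begin{align*}
\E\big[d(Y_0,Y_1)\mathbf 1_{\mathcal A}\big]\leq C_\Gamma\begin{cases}\eta^{1/n},&n\geq4,\\ \eta^{\alpha}(1+|\log\eta|),&n=2,3.\end{cases}
\end{align*}
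In particular, this bounds $\int d(T_0,T_1)\,d\mu_0$ if $\mu_0=\mu_1$ and $T_0$, $T_1$ are optimal maps with graphs in $S_\Gamma$.
\end{cor}

The two theorems also give qualitative stability along arbitrary sequences.

\begin{cor}\label{cor: qualitative}
Let $\mu_k\to\mu$ and $\nu_k\to\nu$ weakly in $\mathcal P(K)$, with $\mu\leq\Lambda\vol$ and $\mu_k\preceq\nu_k$. Let $\pi_k$ be an optimal coupling of $\mu_k$ and $\nu_k$.
\begin{enumerate}
\item We have $\mu\preceq\nu$ and $\ell_q(\mu_k,\nu_k)\to\ell_q(\mu,\nu)$, and every weak limit point of $(\pi_k)$ is optimal.
\item Suppose $q<1$ and some optimal coupling $\pi$ of $\mu$ and $\nu$ is concentrated on $\{x\ll y\}$. Then $\pi$ is the only optimal coupling, it is induced by a map, and $\pi_k\to\pi$ weakly.
\end{enumerate}
\end{cor}

Finally, the exponents $q/n$ and $1/n$ cannot be increased.

\begin{thm}\label{thm: sharp}
Let $M$ be Minkowski space of dimension $n\geq2$, with $h$ Euclidean. There are $K$, $\Lambda$, $\Gamma$ and arbitrarily small $\eta>0$ with the following property. There exist $\mu_0=\mu_1$, $\nu_0$, $\nu_1$ satisfying \eqref{H}, where $\nu_1$ is obtained from $\nu_0$ by moving one atom of mass $\eta$ a distance $\eta$, such that
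\begin{align*}
\ell_q(\mu_0,\nu_0)^q-\ell_q(\mu_1,\nu_1)^q\gtrsim\eta^{q/n}.
\end{align*}
If $q<1$, then also $\E[d(Y_0,Y_1)\mathbf 1_{\mathcal A}]\gtrsim\eta^{1/n}$ for every quadruple as in Theorem \ref{thm: couplings} with $X_0=X_1$.
\end{thm}

\begin{rmk}
The distance $d_P$ is bounded by the total variation distance, by $W_\infty$, and by $W_p^{p/(p+1)}$ for $1\leq p<\infty$, where $W_p$ is the Wasserstein distance of $d$. All of these quantities are $O(\eta)$ in Theorem \ref{thm: sharp}. So our results also give the sharp exponents for these distances. For instance, the sharp exponent of the value with respect to $W_1$ is $q/(2n)$.
\end{rmk}

\begin{rmk}
Sharpness refers to estimates that are uniform over all sources $\mu_0\leq\Lambda\vol$. For couplings in dimensions $2$ and $3$ we show only that the best $L^1$ exponent lies in $[\alpha,1/n]$. We do not treat $q\leq0$.
\end{rmk}

\subsection{Outline of the paper}
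Section \ref{sec: geometry} contains the estimates from Lorentzian geometry. In Section \ref{sec: value} we reduce to finitely supported couplings. These have potentials, but there is no uniform bound on their oscillation. We show that few levels of a potential carry a large flux of mass, and prove Theorem \ref{thm: value}. In Section \ref{sec: gap} we follow mass forward along one coupling and backward along the other, and deduce that the first coupling almost saturates the dual constraint of the second. Section \ref{sec: couplings} converts this into Theorem \ref{thm: couplings} and the corollaries. The example for Theorem \ref{thm: sharp} is in Section \ref{sec: sharp}.

\subsection{Literature analysis}
For the quadratic cost, quantitative stability has been developed in \cite{Gigli,Berman,DM}. M\'erigot \cite{Merigot} obtained the sharp rate $W_1^{1/4}$ in $L^2$ for sources of bounded density, and Ford \cite{Ford} extended it to perturbations of both marginals and to more singular sources. These rates do not depend on the dimension. There are also results on Riemannian manifolds \cite{KLM}, metric measure spaces \cite{HZ1} and sub-Riemannian manifolds \cite{HZ2}. In all of these the cost is finite and continuous, and optimal potentials exist. For \eqref{eqn: problem} they need not exist \cite{KS}.

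Stability for \eqref{eqn: problem} was taken up by Cavalletti and Mondino \cite[Section 2.3]{CM}, who point out that $c$-cyclical monotonicity does not pass to weak limits. They prove qualitative stability for a special class of optimal couplings, and obtain further qualitative results by $\Gamma$-convergence. Related statements under timelike hypotheses appear in \cite[Proposition 2.11]{Farooqui} and \cite[Proposition 3.21]{BSC}. For relativistic costs on $\R^n$ with fixed marginals, continuity of the value in the time parameter is studied in \cite{LPZ}. We know of no earlier rate for the optimal couplings of \eqref{eqn: problem}, and of no modulus of continuity for its value when the causal constraint is active.

Three ingredients of our proofs have precedents. Bansil and Kitagawa \cite[Section 2]{BK} compare two semi-discrete optimal maps by ordering the cells and bounding the mass exchanged across each cut of the ordering. Our flux estimates are of this type, and Section \ref{sec: sharp} folds a chain like their one-dimensional example through spacetime. The passage from a small duality gap to a small displacement follows the scheme of \cite{Merigot,Ford}, which rests on the quantitative regularity of convex functions \cite{CDM}. Flowing a marginal along a timelike vector field to gain causal room is used in \cite{KS}.

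\section{Estimates on the time separation}\label{sec: geometry}

This section involves no measures. We use the following standard consequences of global hyperbolicity \cite{BEE,ONeill,BS}. The relation $\leq$ is closed. The function $\ell$ is continuous on $\{x\leq y\}$ and satisfies the reverse triangle inequality. Causally related points are joined by a maximizing geodesic. The set $J^+(A)\cap J^-(A)$ is compact when $A$ is. There is a smooth function $\mathfrak t$ with $d\mathfrak t(w)>0$ for all nonzero future causal vectors $w$.

Let $K_1$ be the closed $1$-neighborhood of $K$ and $K':=J^+(K_1)\cap J^-(K_1)$. This compact set contains every causal curve whose endpoints it contains. Over $K'$ we have $d\mathfrak t(w)\asymp|w|$ for future causal $w$. Hence the $h$-length of a causal curve in $K'$ is comparable to the distance between its endpoints, and in particular is bounded. By Gronwall's inequality, $g$-parallel transport along such a curve and its inverse have universally bounded norms. So a causal geodesic $\gamma:[0,1]\to K'$ from $x$ to $y$, with $v=\dot\gamma(0)$, satisfies
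\begin{align}\label{eqn: geodesic}
\ell(x,y)\lesssim d(x,y)\asymp|v|\asymp|\dot\gamma(t)|,\qquad d(\gamma(s),\gamma(t))\asymp|s-t||v|.
\end{align}
For each $x\leq y$ in $K'$ we fix one maximizing geodesic on $[0,1]$, constant if $x=y$. Its initial velocity $v$ satisfies $g(v,v)=\ell(x,y)^2$. The exponential map is always that of $g$.

The next lemma reduces our estimates to computations in a single tangent space.

\begin{lem}\label{lem: deformation}
There are universal $\eps_0$ and $C_0$ with the following property. Let $\gamma:[0,1]\to K'$ be a future causal or constant geodesic from $x$ to $y$, with initial velocity $v$ and parallel transport $P:T_xM\to T_yM$. Let $\xi_0\in T_xM$ and $\xi_1\in T_yM$ have norms at most $\eps\leq\eps_0$, and let $m\geq 0$. Suppose that every $w\in T_xM$ with
\begin{align}\label{eqn: w}
|w-(v-\xi_0+P^{-1}\xi_1)|\leq C_0\eps^2
\end{align}
is future timelike and satisfies $g(w,w)\geq m^2$. Then $\exp_x\xi_0\ll\exp_y\xi_1$ and $\ell(\exp_x\xi_0,\exp_y\xi_1)\geq m$.
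\end{lem}

\begin{proof}
Let $P_t$ be parallel transport from $x$ to $\gamma(t)$, and put
\begin{align*}
\xi(t):=P_t\big((1-t)\xi_0+tP^{-1}\xi_1\big),\qquad f(s,t):=\exp_{\gamma(t)}(s\xi(t)).
\end{align*}
For fixed $t$, the field $Z(s)=\partial_tf(s,t)$ is a Jacobi field along a geodesic of speed $O(\eps)$, with $Z(0)=P_tv$ and $Z'(0)=P_t(P^{-1}\xi_1-\xi_0)$. In a parallel frame $Z''=O(\eps^2|Z|)$, so $Z(1)=Z(0)+Z'(0)+O(\eps^2)$. Thus each velocity of the curve $f(1,\cdot)$ is a parallel translate of a vector satisfying \eqref{eqn: w}. This curve is therefore future timelike with length at least $m$, and it joins $\exp_x\xi_0$ to $\exp_y\xi_1$.
\end{proof}

Fix a smooth future timelike vector field $T$ with $|T|=1$. Its flow $\Theta_t$ is complete.

\begin{lem}\label{lem: push}
There are universal $\eps_1$ and $C_1$ with the following property. If $x\leq y$ are in $K'$, $0<t\leq\eps_1$, $d(z,\Theta_{-t}x)\leq\eps_1t$ and $d(y',y)\leq\eps_1t$, then $z\ll y'$ and
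\begin{align*}
\ell(z,y')^2\geq\ell(x,y)^2+C_1^{-1}t\,(d(x,y)+t).
\end{align*}
\end{lem}

\begin{proof}
Write $z=\exp_x\xi_0$ and $y'=\exp_y\xi_1$, with $\xi_0=-tT+O(\eps_1t)$ and $\xi_1=O(\eps_1t)$. Apply Lemma \ref{lem: deformation} with $\eps=2t$. Each $w$ in \eqref{eqn: w} has the form $v+e$ with $e=tT+O(\eps_1t)$. For small $\eps_1$ the vector $e$ is future timelike, with $g(e,e)\gtrsim t^2$ and $g(v,e)\gtrsim t|v|$. Now expand $g(v+e,v+e)$ and use \eqref{eqn: geodesic}.
\end{proof}

The following volume bound must hold uniformly for long, nearly null diamonds as well as for small ones.

\begin{lem}\label{lem: diamond}
If $x\leq y$ are in $K'$, then $\vol(J(x,y))\gtrsim\ell(x,y)^n$.
\end{lem}

\begin{proof}
Assume $\ell:=\ell(x,y)>0$ and let $\gamma$ be the maximizing geodesic. For $t\in[\frac13,\frac23]$ and a small universal $\beta>0$, set
\begin{align*}
D_t:=\{\xi\in T_{\gamma(t)}M\mid |\xi|\leq\beta\ell,\ |g(\dot\gamma(t),\xi)|\leq\beta\ell^2\}.
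\end{align*}
For $\xi\in D_t$, apply Lemma \ref{lem: deformation} to the reparametrized arc $\gamma|_{[0,t]}$, with $\xi_0=0$, $\xi_1=\xi$ and $\eps=\beta\ell$. The vectors in \eqref{eqn: w} satisfy $g(w,w)\geq\ell^2/9-O(\beta\ell^2)>0$. They are future directed because $|w-tv|\lesssim\beta|v|$. So $x\ll\exp_{\gamma(t)}\xi$. The other arc gives $\exp_{\gamma(t)}\xi\ll y$ in the same way.

The functional $g(\dot\gamma(t),\cdot)$ has norm $\lesssim|v|$, and $\ell\lesssim|v|$. Hence $\exp_{\gamma(t)}D_t$ has volume $\gtrsim\ell^{n+1}/|v|$. By \eqref{eqn: geodesic} we can choose $\gtrsim|v|/\ell$ parameters $t\in[\frac13,\frac23]$ for which the points $\gamma(t)$ are at mutual distance at least $\ell$. For small $\beta$ the corresponding sets are disjoint, and we add their volumes.
\end{proof}

The last estimate is a semiconvexity bound with explicit dependence on the scale.

\begin{defin}
Let $q<1$, $L\geq1$ and $\sigma>0$. A pair $x\ll y$ in $K$ is \emph{$(L,\sigma)$-tame} if $d(x,y)\ell(x,y)^{q-2}\leq L\sigma^{q-1}$. Its \emph{momentum} is the covector $p:=q\,\ell(x,y)^{q-2}g(v,\cdot)\in T_x^*M$.
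\end{defin}

A tame pair has $|p|\lesssim L\sigma^{q-1}$. A pair in $S_\Gamma$ with $\ell(x,y)\geq\sigma$ is $(\Gamma,\sigma)$-tame.

\begin{lem}\label{lem: semiconvex}
There are $\eps_L$ and $C_L$, depending only on $L$ and universal quantities, with the following property. If $(x,y)$ is $(L,\sigma)$-tame, $\xi\in T_xM$, and $|\xi|+d(y,y')\leq\eps_L\sigma$, then $\exp_x\xi\ll y'$ and
\begin{align*}
c(\exp_x\xi,y')\geq c(x,y)-p(\xi)-C_L\sigma^{q-2}\big(|\xi|^2+\sigma\,d(y,y')\big).
\end{align*}
\end{lem}

\begin{proof}
Constants in this proof may depend on $L$. Write $\ell=\ell(x,y)$, $r=d(x,y)$, $\rho=d(y,y')$ and $e=|\xi|+\rho$. Tameness and $\ell\lesssim r$ give $\sigma\lesssim\ell$, and then $r/\ell^2\lesssim\sigma^{q-1}\ell^{-q}\lesssim1/\sigma$. Apply Lemma \ref{lem: deformation} with $\eps\asymp e$. The vectors in \eqref{eqn: w} satisfy
\begin{align*}
g(w,w)\geq\ell^2-2g(v,\xi)-C(r\rho+e^2)=:\ell^2(1-s).
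\end{align*}
Here $|s|\lesssim re/\ell^2\lesssim\eps_L$, and $|w-v|\lesssim\eps_L|v|$. So for small $\eps_L$ we have $|s|\leq\frac12$, and $w$ is future timelike. Therefore
\begin{align*}
c(\exp_x\xi,y')\geq\ell^q(1-s)^{q/2}\geq\ell^q-\tfrac q2\ell^qs-C\ell^qs^2 .
\end{align*}
Finally, $\frac q2\ell^qs\leq p(\xi)+C(\sigma^{q-1}\rho+\sigma^{q-2}e^2)$ and $\ell^qs^2\lesssim(r\ell^{q-2})(r/\ell^2)e^2\lesssim\sigma^{q-2}e^2$.
\end{proof}

\section{Stability of the optimal value}\label{sec: value}

In this section $0<q\leq1$. We assume that $\eta$ is below a small universal constant, since otherwise Theorems \ref{thm: value} and \ref{thm: couplings} are trivial.

\subsection{Discrete potentials}

A set of causal pairs is \emph{$c$-cyclically monotone} if $\sum_jc(x_j,y_j)\geq\sum_jc(x_j,y_{j+1})$ for every finite, cyclically indexed family of its elements. For a lower semicontinuous cost with values in $[0,\infty]$, every minimizing coupling of finite cost is concentrated on a cyclically monotone Borel set \cite[Theorem 3.2]{AP}. We apply this to a constant minus $c$ on $K\times K$.

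\begin{defin}
An \emph{$\eta$-configuration} is a random element $(X,X_0,Y_0,X_1,Y_1)$ of $K^5$ such that:
\begin{enumerate}
\item the law of $X$ is at most $\Lambda\vol$;
\item for $i=0,1$, the pair $(X_i,Y_i)$ takes values in a finite $c$-cyclically monotone set $\Sigma_i$ of causal pairs;
\item $\PP(\max_id(X,X_i)>\eta)\leq\eta$, and the laws of $Y_0$ and $Y_1$ are at Prokhorov distance at most $\eta$.
\end{enumerate}
\end{defin}

This definition is symmetric in the indices $0$ and $1$.

\begin{lem}\label{lem: discretize}
Assume \eqref{H}, let $(X_0,Y_0,X_1,Y_1)$ be a quadruple as in Theorem \ref{thm: couplings} (with $q=1$ allowed), and let $0<\eps<\eta/2$. There is a $2\eta$-configuration whose last four entries are almost surely within $\eps$ of $X_0$, $Y_0$, $X_1$, $Y_1$.
\end{lem}

\begin{proof}
Take $X:=X_0$. Partition a $c$-cyclically monotone set carrying $\pi_i$ into finitely many Borel sets of diameter at most $\eps$, and choose one point in each. Replace $(X_i,Y_i)$ by the chosen point of the piece that contains it.
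\end{proof}

From now on we fix an $\eta$-configuration. Call the second components of the elements of $\Sigma_i$ its \emph{targets}. Consider the following inequalities for a real function $\psi_i$ on these targets:
\begin{align*}
\psi_i(y)-\psi_i(y')\leq c(x,y)-c(x,y')\qquad\text{for }(x,y)\in\Sigma_i\text{ and targets }y'\geq x.
\end{align*}
This is a finite system of difference constraints. By cyclical monotonicity it has no negative cycle, so it has a solution. Define $\varphi_i:M\to\R$ by
\begin{align*}
\varphi_i(x):=\min\Big\{\max\psi_i,\ \min_y\big(\psi_i(y)-c(x,y)\big)\Big\}.
\end{align*}
Then
\begin{align}\label{eqn: potentials}
\varphi_i(x)+c(x,y)\leq\psi_i(y)\quad\text{for all }x\in M\text{ and all targets }y,\quad\text{with equality on }\Sigma_i.
\end{align}
The function $\varphi_i$ is Borel and bounded on $K'$. By the reverse triangle inequality it is \emph{nondecreasing}: $x\leq x'$ implies $\varphi_i(x)\leq\varphi_i(x')$. None of our constants will depend on $\#\Sigma_i$ or on the size of $\varphi_i$.

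By the gluing lemma there is a second tuple $(X',X_0',Y_0',X_1',Y_1')$, with the same law as the configuration, such that $\PP(d(Y_0,Y_1')>\eta)\leq\eta$. Thus $X'$ is reached from $X$ by going forward along the first coupling and backward along the second. Let $\cG$ be the event
\begin{align*}
d(Y_0,Y_1')\leq\eta,\qquad d(X,X_i)\leq\eta,\qquad d(X',X_i')\leq\eta\qquad(i=0,1).
\end{align*}
Then $\PP(\cG^c)\leq3\eta$. Write $x^\pm:=\Theta_{\pm A\eta}x$ for a large universal $A$. The flow is uniformly Lipschitz on $K_1$ for small times, so Lemma \ref{lem: push} gives, on $\cG$,
\begin{gather}
X^-\leq X_i\leq X^+,\qquad X'^-\leq X_i'\leq X'^+,\label{eqn: sandwich}\\
c(X^-,Y_1')\geq c(X_0,Y_0),\qquad c(X'^-,Y_0)\geq c(X_1',Y_1').\label{eqn: shift}
\end{gather}
For \eqref{eqn: sandwich} the lemma is used with $x=y$.

\subsection{Flux through the levels of a potential}

The shift from $X^-$ to $X^+$ may change a potential enormously, but it rarely crosses any given level.

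\begin{lem}\label{lem: level}
For $i=0,1$ and every $s\in\R$, we have $\PP(\varphi_i(X^-)\leq s<\varphi_i(X^+))\lesssim\eta$. Consequently, for every Borel set $H\subset\R$,
\begin{align*}
\E\,\big|H\cap[\varphi_i(X^-),\varphi_i(X^+)]\big|\lesssim\eta|H|.
\end{align*}
\end{lem}

\begin{proof}
Let $Z:=\{x\in K\mid\varphi_i(x^-)\leq s<\varphi_i(x^+)\}$. If $x$ and $z=\Theta_tx$ both lie in $Z$ with $t\geq2A\eta$, then $x^+\leq z^-$, so $s<\varphi_i(x^+)\leq\varphi_i(z^-)\leq s$. This is impossible. Thus $Z$ meets each flow line in a set of parameters of diameter at most $2A\eta$. Covering $K$ by finitely many flow boxes gives $\vol(Z)\lesssim\eta$, and the first claim follows. The second follows by integrating over $s\in H$.
\end{proof}

The next lemma replaces a bound on the oscillation of the potentials.

\begin{lem}\label{lem: cover}
Let $i\in\{0,1\}$ and $\tau>0$. There is a finite union of intervals $H$, with $|H|\lesssim\tau^{q-n}$, that has the following property. For every $x\in K'$ and every target $y\geq x$ of $\Sigma_i$ with $\ell(x,y)\geq\tau$, the interval $I=[\varphi_i(x),\psi_i(y)]$ satisfies $|H\cap I|\geq c(x,y)$. If moreover $(x,y)\in\Sigma_i$, then $I\subset H$.
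\end{lem}

\begin{proof}
By \eqref{eqn: potentials} we have $|I|\geq c(x,y)$, with equality on $\Sigma_i$. If $z\in J(x,y)$, then $\varphi_i(x)\leq\varphi_i(z)\leq\psi_i(y)$. So $\varphi_i(J(x,y))\subset I$, and pairs with disjoint intervals have disjoint diamonds.

Fix $\lambda=2^k\tau$ with $k\geq0$, and consider the pairs with $\lambda\leq\ell(x,y)<2\lambda$. Their diamonds lie in $K'$. By Lemma \ref{lem: diamond}, any pairwise disjoint family of their intervals has $\lesssim\lambda^{-n}$ members. A uniformly bounded family of compact intervals with at most $N$ pairwise disjoint members can be pierced by $N$ points. So $\lesssim\lambda^{-n}$ points pierce all of these intervals.

Let $H_k$ be the closed $(2\lambda)^q$-neighborhood of these points. Then $|H_k|\lesssim\lambda^{q-n}$. Each of the intervals satisfies $|H_k\cap I|\geq\min(|I|,(2\lambda)^q)\geq c(x,y)$, and it lies in $H_k$ if $|I|\leq(2\lambda)^q$. Only finitely many $k$ occur, and $q<n$, so $H:=\bigcup_kH_k$ works.
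\end{proof}

Define the \emph{flux} through the level $s$ by
\begin{align*}
F_i(s):=\PP\big(\varphi_i(X_i)\leq s<\psi_i(Y_i)\big).
\end{align*}
This is a compactly supported step function, and $\int F_i=\E\,c(X_i,Y_i)$ by \eqref{eqn: potentials}.

\begin{cor}\label{cor: heavy}
For every $\kappa>0$ we have $|\{F_i>\kappa\}|\lesssim\kappa^{q/n-1}$.
\end{cor}

\begin{proof}
Outside the set $H$ of Lemma \ref{lem: cover}, only pairs with $\ell<\tau$ contribute to $F_i$. Hence $\int_{\R\setminus H}F_i\leq\tau^q$, and $|\{F_i>\kappa\}|\lesssim\tau^{q-n}+\tau^q/\kappa$. Take $\tau=\kappa^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: value}]
The cost $c$ is uniformly continuous on the causal pairs of $K$. By Lemma \ref{lem: discretize} and symmetry, it suffices to prove $\E\,c(X_0,Y_0)-\E\,c(X_1,Y_1)\lesssim\eta^{q/n}$ for an $\eta$-configuration.

On $\cG$ we have $\varphi_1(X^-)\leq\psi_1(Y_1')$, by \eqref{eqn: potentials} and \eqref{eqn: shift}. Also $Y_1'$ has the law of $Y_1$. So for every $s$,
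\begin{align*}
\PP\big(\cG,\ \varphi_1(X^-)\leq s<\psi_1(Y_1')\big)&\leq\PP(\varphi_1(X^-)\leq s)-\PP(\psi_1(Y_1)\leq s)+3\eta\\
&\leq\PP(\varphi_1(X_1)\leq s)-\PP(\psi_1(Y_1)\leq s)+C\eta\\
&=F_1(s)+C\eta,
\end{align*}
where the second line uses Lemma \ref{lem: level} and \eqref{eqn: sandwich}. Let $H$ be given by Lemma \ref{lem: cover} with $i=1$. By \eqref{eqn: shift}, on $\cG$ we have
\begin{align*}
c(X_0,Y_0)\leq c(X^-,Y_1')\leq\tau^q+\big|H\cap[\varphi_1(X^-),\psi_1(Y_1')]\big|.
\end{align*}
Taking expectations and using Fubini's theorem,
\begin{align*}
\E\,c(X_0,Y_0)\leq C\eta+\tau^q+\int_H(F_1+C\eta)\,ds\leq\E\,c(X_1,Y_1)+C\big(\eta+\tau^q+\eta\tau^{q-n}\big).
\end{align*}
Now take $\tau=\eta^{1/n}$.
\end{proof}

\section{The duality gap at a fixed scale}\label{sec: gap}

In this section and the next, $q<1$, the number $\Gamma\geq1$ is fixed, and constants may depend on $\Gamma$. We keep the configuration of Section \ref{sec: value}. Fix a scale $\sigma>0$ and put
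\begin{align*}
\cS:=\cG\cap\{(X_0,Y_0)\in S_\Gamma,\ \sigma\leq\ell(X_0,Y_0)<2\sigma\},\qquad\zeta:=\frac{\eta}{\sigma^n}.
\end{align*}
We assume $\sigma\lesssim1$, as otherwise $\cS$ is empty. We also assume that $\zeta$ is below a small constant; then so is $\eta/\sigma\lesssim\zeta$. The \emph{gap}
\begin{align*}
G:=\psi_1(Y_1')-\varphi_1(X_1)-c(X_0,Y_0)
\end{align*}
measures how far a pair of the first coupling is from saturating the dual constraint of the second. We will prove the following estimate.

\begin{prop}\label{prop: gap}
For $0<\theta\leq1$ we have $\PP(\cS,\ G\geq\theta\sigma^q)\lesssim\zeta^{2\alpha}/\theta$.
\end{prop}

\subsection{The exchange path}

Write
\begin{align*}
a_i:=\varphi_i(X_i),\qquad a_i':=\varphi_i(X_i'),\qquad b_0:=\psi_0(Y_0),\qquad b_1:=\psi_1(Y_1').
\end{align*}
By \eqref{eqn: potentials}, $c_0:=c(X_0,Y_0)=b_0-a_0$ and $c_1:=c(X_1',Y_1')=b_1-a_1'$, and both are nonnegative. The \emph{exchange path} is the random polygonal path
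\begin{align*}
(a_0,a_1)\to(a_0,b_1-c_0)\to(b_0,b_1)\to(b_0-c_1,a_1')\to(a_0',a_1')
\end{align*}
in the plane with coordinates $(s_0,s_1)$. Its two endpoints have the same law. Its first segment is vertical, the next two are parallel to the diagonal, and the last is horizontal. The function $s_1-s_0$ equals
\begin{align*}
U:=a_1-a_0,\qquad V:=b_1-b_0,\qquad U':=a_1'-a_0'
\end{align*}
at the initial point, on the diagonal segments, and at the final point, respectively. Note that $G=V-U$.

Put $E_1:=[\varphi_1(X^-),\varphi_1(X^+)]$ and $E_0:=[\varphi_0(X'^-),\varphi_0(X'^+)]$. On $\cG$, the relations \eqref{eqn: potentials}--\eqref{eqn: shift} give
\begin{align*}
b_1-c_0\geq\varphi_1(X^-),\quad a_1\leq\varphi_1(X^+),\quad b_0-c_1\geq\varphi_0(X'^-),\quad a_0'\leq\varphi_0(X'^+).
\end{align*}
So on $\cG$ the function $s_1-s_0$ can decrease along the path in only two ways:
\begin{equation}\label{eqn: backward}
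\begin{aligned}
&\text{the first segment points down, and then }s_1\in E_1\text{ along it;}\\
&\text{the last segment points right, and then }s_0\in E_0\text{ along it.}
\end{aligned}
\end{equation}
The coordinates of the vertices take finitely many values. Call all other real numbers \emph{generic}.

\begin{lem}\label{lem: crossing}
If $s$ is generic, the exchange path meets the line $\{s_i=s\}$ with probability $\lesssim F_i(s)+\eta$.
\end{lem}

\begin{proof}
Let $i=0$. The path can cross the line from left to right only on its second or fourth segment. The former has probability $F_0(s)$. The latter has probability $\lesssim\eta$, by \eqref{eqn: backward}, Lemma \ref{lem: level} and $\PP(\cG^c)\leq3\eta$.

If the path meets the line with no such crossing, then $a_0>s>a_0'$. Since $a_0$ and $a_0'$ have the same law, this event has the same probability as $a_0<s<a_0'$, which forces a crossing from left to right. This proves the case $i=0$. For $i=1$ argue in the same way with downward crossings, which occur only on the third or the first segment.
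\end{proof}

\subsection{Localization to rectangles}

We cut the plane along lines of small flux, and use the equality in law of the endpoints separately in each piece.

\begin{proof}[Proof of Proposition \ref{prop: gap}]
Put $\lambda:=(2\sigma)^q$. Partition $K$ into $\lesssim\sigma^{-n}$ Borel sets $B$ whose diameters are at most a small constant times $\sigma$. Let $\cS_B:=\cS\cap\{X\in B\}$, and discard those $B$ for which this event is empty. Let $m_i=m_i(B)$ be the maximum of $a_i$ on $\cS_B$.

If $\omega,\tilde\omega\in\cS_B$, then Lemma \ref{lem: semiconvex}, applied to $(X_0,Y_0)(\omega)$, gives $X_0(\tilde\omega)\leq Y_0(\omega)$ and $X_1(\tilde\omega)\leq Y_1'(\omega)$. By \eqref{eqn: potentials} it follows that on $\cS_B$,
\begin{align*}
a_0\leq m_0\leq b_0\leq a_0+\lambda,\qquad a_1\leq m_1\leq b_1.
\end{align*}
This has two consequences on $\cS_B$. First, the exchange path meets the deterministic segment $[m_0-\lambda,m_0+\lambda]\times\{m_1\}$. Second, $U\leq m_1-m_0+\lambda$ and $V\geq m_1-m_0-\lambda$. So the interval $J_B:=[m_1-m_0-2\lambda,m_1-m_0+2\lambda]$ satisfies
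\begin{align}\label{eqn: window}
|J_B\cap[U,V]|\geq\theta\sigma^q\qquad\text{on }\cS_B\cap\{G\geq\theta\sigma^q\}.
\end{align}

Set $\kappa:=\zeta^{2\alpha}\sigma^n$. Since $2\alpha<1$, we have $\eta\leq\kappa\leq\sigma^n$. Choose sets $H_0$ and $H_1$, each a finite union of bounded open intervals with generic endpoints, such that
\begin{align*}
H_0\supset\{F_0>\kappa\}\cup\bigcup_B[m_0(B)-\lambda,m_0(B)+\lambda],\qquad H_1\supset\{F_1>\kappa\}\cup\bigcup_B\{m_1(B)\}.
\end{align*}
By Corollary \ref{cor: heavy} we can arrange that
\begin{align}\label{eqn: H size}
|H_i|\lesssim\kappa^{q/n-1}+\sigma^{q-n}\lesssim\kappa^{q/n-1}.
\end{align}
The components of $H_0\times H_1$ are open rectangles. Let $R(B)$ be the one containing the segment associated with $B$. Below, $R$ ranges over the distinct rectangles of this form, of which there are $\lesssim\sigma^{-n}$.

Let $\Omega_R$ be the event that $\cG$ holds and the whole exchange path lies in $R$. These events are disjoint. Each side of $R$ lies on a line $\{s_i=s\}$ with $s$ generic and $F_i(s)\leq\kappa$. By Lemma \ref{lem: crossing},
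\begin{align}\label{eqn: leak}
\PP(\text{the path meets }R\text{ and }\Omega_R\text{ fails})\lesssim\kappa.
\end{align}
Define
\begin{align*}
J_R:=\bigcup_{R(B)=R}J_B,\qquad w_R(t):=|J_R\cap(-\infty,t]|,\qquad D_R:=\bigcup_{R(B)=R}\cS_B\cap\{G\geq\theta\sigma^q\}.
\end{align*}
The function $w_R$ is nondecreasing and $1$-Lipschitz, $0\leq w_R\leq|J_R|$, and $\sum_R|J_R|\lesssim\sigma^{q-n}$. The endpoints of the path have the same law, so \eqref{eqn: leak} gives
\begin{equation}\label{eqn: balance}
\begin{aligned}
\E[w_R(U')\mathbf 1_{\Omega_R}]&\leq\E[w_R(U')\mathbf 1_{(a_0',a_1')\in R}]=\E[w_R(U)\mathbf 1_{(a_0,a_1)\in R}]\\
&\leq\E[w_R(U)\mathbf 1_{\Omega_R}]+C\kappa|J_R|.
\end{aligned}
\end{equation}
On the other hand, on $\Omega_R$ we obtain from \eqref{eqn: backward} and \eqref{eqn: window} that
\begin{align*}
w_R(V)-w_R(U)\geq\theta\sigma^q\mathbf 1_{D_R}-|H_1\cap E_1|,\qquad w_R(U')-w_R(V)\geq-|H_0\cap E_0|.
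\end{align*}
Add these two inequalities, integrate over $\Omega_R$, and sum over $R$. By \eqref{eqn: balance}, Lemma \ref{lem: level} and \eqref{eqn: H size},
\begin{align*}
\theta\sigma^q\sum_R\PP(D_R\cap\Omega_R)\lesssim\kappa\sigma^{q-n}+\eta\kappa^{q/n-1}=2\zeta^{2\alpha}\sigma^q,
\end{align*}
where the equality uses $2\alpha=n/(2n-q)$. Finally, the path meets $R$ on $D_R$. So \eqref{eqn: leak} gives $\sum_R\PP(D_R\setminus\Omega_R)\lesssim\kappa\sigma^{-n}=\zeta^{2\alpha}$. The events $D_R$ cover $\cS\cap\{G\geq\theta\sigma^q\}$, and the proposition follows.
\end{proof}

\section{Stability of optimal couplings}\label{sec: couplings}

We keep the assumptions of Section \ref{sec: gap}. It remains to show that a small gap forces $Y_1$ to be close to $Y_0$, unless $X$ lies in a set of small volume. Nothing is known about the pair $(X_1,Y_1)$, which may even be null.

\begin{prop}\label{prop: local}
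If $0<\delta\leq1$ and $\theta\geq\eta/\sigma$, then
\begin{align*}
\PP\big(\cS,\ G\leq\theta\sigma^q,\ d(Y_0,Y_1)\geq\delta\sigma\big)\lesssim\theta/\delta^2.
\end{align*}
\end{prop}

\begin{proof}
We may assume that $\theta/\delta^2$ is small. Call $(x,x_0,y_0,x_1,y_1,y')$ \emph{admissible} if its last five entries form a value of $(X_0,Y_0,X_1,Y_1,Y_1')$ on the event in the statement, and $x\in K$ satisfies $d(x,x_0)\leq\eta$ and $d(x,x_1)\leq\eta$. There are finitely many such values, so the sets of points $x$ considered below are closed. It suffices to show that the points $x$ of admissible tuples fill a volume $\lesssim\theta/\delta^2$.

Take finitely many charts in which $T=\partial_1$. Cover $K$ by $\lesssim\sigma^{-n}$ coordinate cubes of side $\beta\sigma$ lying in fixed compact subsets of these charts. The small constant $\beta\leq1$ is chosen below. By Fubini's theorem it suffices to do the following in each cube: divide the admissible tuples into $2n+1$ classes, so that for each class the points $x$ meet every line in some fixed coordinate direction in length $\lesssim\theta\sigma/\delta^2$.

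\emph{A two-point inequality.} Take two admissible tuples, the second marked by tildes, whose first entries lie in the same cube. Suppose $\tilde x=x+te$, with $e\in\{\pm\partial_1,\dots,\pm\partial_n\}$ and $t\geq\theta\sigma\geq\eta$. By \eqref{eqn: potentials} and the bound on the gap,
\begin{align*}
\varphi_1(\tilde x_1)&\leq\psi_1(y')-c(\tilde x_1,y')\leq\varphi_1(x_1)+\theta\sigma^q+c(x_0,y_0)-c(\tilde x_1,y'),\\
\varphi_1(x_1)&\leq\psi_1(\tilde y_1)-c(x_1,\tilde y_1)=\varphi_1(\tilde x_1)+c(\tilde x_1,\tilde y_1)-c(x_1,\tilde y_1).
\end{align*}
The pair $(x_0,y_0)$ is $(\Gamma,\sigma)$-tame; let $p_0$ be its momentum. We have $\tilde x_1=\exp_{x_0}\xi$ with $\xi=te+O(\eta+t^2)$. Adding the two inequalities and applying Lemma \ref{lem: semiconvex} gives
\begin{align}\label{eqn: two point}
c(x_1,\tilde y_1)-c(\tilde x_1,\tilde y_1)\leq t\,p_0(e)+C\sigma^{q-2}(t^2+\theta\sigma^2)\leq C_2\sigma^{q-1}t,
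\end{align}
where $C_2$ does not depend on $\beta$.

\emph{Pairs that are not tame.} Let $L$ be a large constant. The first class consists of the tuples for which $(x_1,y_1)$ is not $(L,\sigma)$-tame, including those with $\ell(x_1,y_1)=0$. Suppose both tuples above are in this class, $e=\partial_1$, and $t\geq C_3\theta\sigma$ with $C_3$ large. Then $x=\Theta_{-t}\tilde x$, so $d(x_1,\Theta_{-t}\tilde x_1)\lesssim\eta\leq t/C_3$, and Lemma \ref{lem: push} applies. With $\tilde\ell:=\ell(\tilde x_1,\tilde y_1)$ and $D:=C_1^{-1}t(d(\tilde x_1,\tilde y_1)+t)$, it gives
\begin{align*}
c(x_1,\tilde y_1)-c(\tilde x_1,\tilde y_1)\geq(\tilde\ell^2+D)^{q/2}-\tilde\ell^q\gtrsim\min\big(D\tilde\ell^{q-2},D^{q/2}\big)\gtrsim\min(L,\beta^{q-1})\,\sigma^{q-1}t.
\end{align*}
Here $\tilde\ell^{q-2}=\infty$ if $\tilde\ell=0$, and the implicit constants do not depend on $L$ or $\beta$. Fix $L$ large and then $\beta$ small, so that this contradicts \eqref{eqn: two point}. We also take $\beta$ small compared with the constant $\eps_L$ of Lemma \ref{lem: semiconvex}. Then the first class meets each line in the direction $\partial_1$ in a set of diameter at most $C_3\theta\sigma$.

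\emph{Tame pairs.} Now let $(x_1,y_1)$ be $(L,\sigma)$-tame, with momentum $p_1$. We claim that, in coordinates,
\begin{align}\label{eqn: twist}
|p_1-p_0|\gtrsim\delta\sigma^{q-1}.
\end{align}
The initial velocity is recovered from the momentum by
\begin{align*}
v=W(x,p):=q^{-1}\big(q^{-1}\sqrt{g(p^\sharp,p^\sharp)}\big)^{\frac{2-q}{q-1}}p^\sharp .
\end{align*}
The map $W$ is smooth on future timelike covectors, and $v/\sigma=W(x,\sigma^{1-q}p)$ by homogeneity. Since $(x_0,y_0)\in S_\Gamma$ and $\ell(x_0,y_0)\asymp\sigma$, the point $(x_0,\sigma^{1-q}p_0)$ lies in a fixed compact subset of the domain of $W$. So if $|p_1-p_0|\leq\eps\delta\sigma^{q-1}$ with $\eps$ small, the initial velocities satisfy $|v_1-v_0|\lesssim\sigma(\eps\delta+\eta)$. By \eqref{eqn: geodesic}, the initial velocities of future causal or constant geodesics $[0,1]\to K'$ form a compact subset of the domain of $\exp$, on which $\exp$ is Lipschitz. Hence $d(y_0,y_1)\lesssim\eps\delta\sigma+\eta$. This contradicts $d(y_0,y_1)\geq\delta\sigma$ when $\eps$ and $\theta/\delta^2$ are small, which proves \eqref{eqn: twist}.

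Thus there are a constant $\eps_2>0$ and a direction $e\in\{\pm\partial_j\}$ with $(p_1-p_0)(e)\geq2\eps_2\delta\sigma^{q-1}$. The choice of $e$ defines the remaining $2n$ classes. Take two tuples in the class of $e$, with $\tilde x=x+te$ and $t\geq\theta\sigma$. Lemma \ref{lem: semiconvex} for $(\tilde x_1,\tilde y_1)$ bounds the left side of \eqref{eqn: two point} from below by $t\,\tilde p_1(e)-C\sigma^{q-2}(t^2+\theta\sigma^2)$. So the bounded quantity $f:=\sigma^{1-q}p_1(e)$ satisfies
\begin{align*}
\tilde f\leq f-2\eps_2\delta+C\Big(\frac t\sigma+\frac{\theta\sigma}t\Big).
\end{align*}
If $t\geq C_4\theta\sigma/\delta$ with $C_4$ large, then $\tilde f\leq f-\eps_2\delta+Ct/\sigma$. Sum this inequality along a sequence of points of the class that lie on one line and are spaced at least $C_4\theta\sigma/\delta$ apart. The increments $t$ add up to at most $\sigma$, so the sequence has $\lesssim1/\delta$ terms. A maximal such sequence shows that the class meets the line in length $\lesssim\theta\sigma/\delta^2$.
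\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: couplings}]
First consider an $\eta$-configuration. By symmetry we may take $i=0$. We claim that for $0<\delta\leq1$ and $\sigma\lesssim 1$,
\begin{align}\label{eqn: one scale}
\PP\big((X_0,Y_0)\in S_\Gamma,\ \sigma\leq\ell(X_0,Y_0)<2\sigma,\ d(Y_0,Y_1)\geq\delta\sigma\big)\lesssim\frac{\zeta^\alpha}{\delta}.
\end{align}
This is trivial unless $\zeta$ is small and $\zeta^\alpha\leq\delta$. In that case take $\theta:=\delta\zeta^\alpha$, so that $1\geq\theta\geq\zeta^{2\alpha}\geq\eta/\sigma$. By Propositions \ref{prop: gap} and \ref{prop: local}, the probability is $\lesssim\eta+\zeta^{2\alpha}/\theta+\theta/\delta^2\lesssim\zeta^\alpha/\delta$.

Apply \eqref{eqn: one scale} with $\sigma=2^kr$ and $\delta=2^{-k}$, for all $k\geq0$ with $2^kr\lesssim1$. The left side of \eqref{eqn: tail} is then at most a constant times
\begin{align*}
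\frac{\eta^\alpha}{r}\sum_k(2^kr)^{1-n\alpha}\lesssim\frac{\eta^\alpha}{r^{\max(1,n\alpha)}},
\end{align*}
since $n\alpha\neq1$. For a general quadruple use Lemma \ref{lem: discretize}. If $\eps$ is small enough, uniform continuity of $\ell$ shows that the event in \eqref{eqn: tail} is almost surely contained in the corresponding event for the $2\eta$-configuration, with parameters $2\Gamma$ and $r/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: L1}]
Let $D:=\mathbf 1_{\mathcal A}\max_i\min\{\ell(X_i,Y_i),d(Y_0,Y_1)\}$. On $\mathcal A$ the triangle inequality gives $d(Y_0,Y_1)\leq d(X_0,X_1)+2\Gamma D$. Also $\E\,d(X_0,X_1)\lesssim\eta$. By \eqref{eqn: tail},
\begin{align*}
\E D\lesssim\int_0^{\diam K}\min\big(1,\eta^\alpha r^{-\max(1,n\alpha)}\big)\,dr .
\end{align*}
This is $\lesssim\eta^{1/n}$ if $n\alpha>1$, and $\lesssim\eta^\alpha(1+|\log\eta|)$ if $n\alpha<1$.
\end{proof}

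\begin{proof}[Proof of Corollary \ref{cor: qualitative}]
The causal pairs of $K$ form a compact set on which $c$ is continuous. So $(\pi_k)$ has limit points, each of them is a causal coupling of $\mu$ and $\nu$, and the costs converge along the corresponding subsequence. Part (1) now follows from Theorem \ref{thm: value}.

For (2), let $\pi_0=\pi$ and let $\pi_1$ be any optimal coupling of $\mu$ and $\nu$. Take $X_0=X_1$, with $Y_0$ and $Y_1$ conditionally independent given $X_0$. Theorem \ref{thm: couplings} applies for all $\eta$, $\Gamma$ and $r$, so $Y_0=Y_1$ almost surely. Hence $\pi_1=\pi$, and the conditional laws are Dirac masses. Convergence of $\pi_k$ follows from (1).
\end{proof}

\section{Sharpness of the exponents}\label{sec: sharp}

In this section $M=\R\times\R^{n-1}$ is Minkowski space, with points $(t,\mathbf x)$ and unit time vector $e_0$. We construct a chain of about $\sigma^{-n}$ small sources, in which moving one atom forces every source to use the preceding target.

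\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Let $m$ be a large integer, and set $\sigma:=1/m$, $N:=m^n$ and $\eta:=1/(N+2)\asymp\sigma^n$. Enumerate the grid $\sigma\{0,\dots,m-1\}^n$ as $z_1,\dots,z_N$, so that consecutive points are at distance $\sigma$ and the time coordinate is nondecreasing. A back-and-forth ordering has these properties. Call an index $j$ a \emph{transition} if $z_{j+1}=z_j+\sigma e_0$. There are $m-1$ transitions. For $0\leq j<N$ put
\begin{align*}
y_j:=\begin{cases}z_{j+1}+\frac12\sigma e_0,&j=0\text{ or }j\text{ is a transition},\\[2pt]\frac23z_j+\frac13z_{j+1}+\frac45\sigma e_0,&\text{otherwise}.\end{cases}
\end{align*}
Let $z_0:=-100n\,e_0$ and $y_N:=100n\,e_0$. For $0\leq j\leq N$ let $B_j$ be the ball of radius $\sigma/100$ about $z_j$. Direct computation gives the following.
\begin{enumerate}
\item[(a)] If $1\leq j<N$ and $x\in B_j$, then $x\ll y_j$, $\ell(x,y_j)\geq0.7\sigma$ and $d(x,y_j)\leq2\sigma$.
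\item[(b)] If $0\leq j<N$ and $x\in B_{j+1}$, then $x\ll y_j$, $0.4\sigma\leq\ell(x,y_j)\leq0.6\sigma$ and $d(x,y_j)\leq2\sigma$.
\item[(c)] If $0\leq j<N$ and $B_k$ meets $J^-(y_j)$, then either $k\in\{j,j+1\}$, or $z_k$ has a smaller time coordinate than $z_{j+1}$. In particular $k\leq j+1$.
\end{enumerate}
Next let $\mathbf a:=(-10,0,\dots,0)\in\R^{n-1}$, and define
\begin{align*}
y_*:=(3,\mathbf a),\qquad y_*':=y_*-\eta e_0,\qquad B_*:=\{(t,\mathbf x)\mid\tfrac32\leq t\leq2,\ 3-t-\eta<|\mathbf x-\mathbf a|<3-t\}.
\end{align*}
The shell $B_*$ has volume $\asymp\eta$. It lies in the pasts of $y_*$ and $y_N$, and it misses the pasts of $y_*',y_0,\dots,y_{N-1}$. The pasts of $y_*$ and $y_*'$ contain $B_0$ and miss $B_1,\dots,B_N$.

Let $\mu_0=\mu_1$ give mass $\eta$, uniformly distributed, to each of $B_*,B_0,\dots,B_N$. Its density is bounded independently of $m$. Set
\begin{align*}
\nu_0:=\eta\delta_{y_*}+\eta\sum_{j=0}^N\delta_{y_j},\qquad\nu_1:=\eta\delta_{y_*'}+\eta\sum_{j=0}^N\delta_{y_j}.
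\end{align*}
All of these measures are supported in a fixed compact set.

There is exactly one causal coupling of $\mu_1$ and $\nu_1$. Indeed, $y_*'$ can be reached only from $B_0$, so it receives all of $B_0$. By (c) and induction, $y_j$ then receives all of $B_{j+1}$ for $0\leq j<N$. Finally $y_N$ receives $B_*$. By (b), $\ell_q(\mu_1,\nu_1)^q\leq(0.6\sigma)^q+C\eta$. For $\nu_0$ we may instead send $B_*$ to $y_*$ and each $B_j$ to $y_j$. By (a), $\ell_q(\mu_0,\nu_0)^q\geq(1-3\eta)(0.7\sigma)^q$. So for large $m$,
\begin{align}\label{eqn: value gap}
\ell_q(\mu_0,\nu_0)^q-\ell_q(\mu_1,\nu_1)^q\gtrsim\sigma^q\asymp\eta^{q/n}.
\end{align}

Now let $q<1$, and let $\pi_0$ be any optimal coupling of $\mu_0$ and $\nu_0$. For $1\leq i\leq N$, the $i+1$ atoms $y_*,y_0,\dots,y_{i-1}$ receive mass only from the $i+2$ sets $B_*,B_0,\dots,B_i$. So these sets send exactly mass $\eta$ to $\{y_i,\dots,y_N\}$. By (c), if mass goes from $B_k$ to $y_j$ with $1\leq k<j<N$, then some transition $i$ satisfies $k\leq i\leq j$. The total mass of this kind is therefore at most $m\eta\lesssim\sigma^{n-1}$.

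It follows that, apart from mass $O(\sigma^{n-1})=o(\sigma^q)$, the coupling $\pi_0$ sends points of $B_k$ to $y_{k-1}$ or to $y_k$, where $1\leq k<N$. The first choice agrees with $\pi_1$. The second gains at most $(2\sigma)^q$ per unit mass. By \eqref{eqn: value gap}, the second choice is made with probability $\gtrsim1$. On that event both pairs lie in $S_5$, by (a) and (b). Moreover $y_k$ and $y_{k-1}$ are distinct points of the lattice $\frac\sigma{30}\mathbb Z^n$, so $d(Y_0,Y_1)\geq\sigma/30$. Thus $\E[d(Y_0,Y_1)\mathbf 1_{\mathcal A}]\gtrsim\sigma\asymp\eta^{1/n}$ with $\Gamma=5$.
\end{proof}

\begin{rmk}
Some regularity of the source is needed even for continuity of the value. Fix a large $m$, replace each $B_j$ by its center, and replace $B_*$ by a point of $\partial J^-(y_*)$ at time $2$. Then \eqref{eqn: value gap} persists when $y_*$ is moved into the past by an arbitrarily small amount.
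\end{rmk}

\begin{thebibliography}{KLM25}

\bibitem[AP03]{AP} L.~Ambrosio and A.~Pratelli, \emph{Existence and stability results in the $L^1$ theory of optimal transportation}, in Optimal Transportation and Applications, Lecture Notes in Math. 1813, Springer, 2003.

\bibitem[BK20]{BK} M.~Bansil and J.~Kitagawa, \emph{Quantitative stability in the geometry of semi-discrete optimal transport}, arXiv:2002.02022.

\bibitem[BEE96]{BEE} J.~Beem, P.~Ehrlich and K.~Easley, \emph{Global Lorentzian Geometry}, 2nd ed., Marcel Dekker, 1996.

\bibitem[Ber21]{Berman} R.~Berman, \emph{Convergence rates for discretized Monge--Amp\`ere equations and quantitative stability of optimal transport}, Found. Comput. Math. 21 (2021).

\bibitem[BS05]{BS} A.~Bernal and M.~S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. 257 (2005).

\bibitem[BSC26]{BSC} M.~Braun and M.~S\'alamo Candal, \emph{Comparison theory for Lipschitz spacetimes}, arXiv:2603.24195.

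\bibitem[CDM25]{CDM} G.~Carlier, A.~Delalande and Q.~M\'erigot, \emph{Quantitative stability of the pushforward operation by an optimal transport map}, Found. Comput. Math. 25 (2025).

\bibitem[CM20]{CM} F.~Cavalletti and A.~Mondino, \emph{Optimal transport in Lorentzian synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications}, arXiv:2004.08934.

\bibitem[DM23]{DM} A.~Delalande and Q.~M\'erigot, \emph{Quantitative stability of optimal transport maps under variations of the target measure}, Duke Math. J. 172 (2023).

\bibitem[EM17]{EM} M.~Eckstein and T.~Miller, \emph{Causality for nonlocal phenomena}, Ann. Henri Poincar\'e 18 (2017).

\bibitem[Far26]{Farooqui} O.~Farooqui, \emph{The equivalence between timelike Ricci curvature and the timelike Brunn Minkowski inequality on synthetic Lorentzian spaces}, arXiv:2604.11766.

\bibitem[For26]{Ford} W.~Ford, \emph{Quantitative stability, coercivity and uniqueness of optimal transport plans}, arXiv:2609.35574.

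\bibitem[Gig11]{Gigli} N.~Gigli, \emph{On H\"older continuity-in-time of the optimal transport map towards measures along a curve}, Proc. Edinb. Math. Soc. 54 (2011).

\bibitem[HZ26a]{HZ1} B.-X.~Han and Z.-N.~Zhu, \emph{Stability of optimal transport on metric measure spaces}, arXiv:2602.19175.

\bibitem[HZ26b]{HZ2} B.-X.~Han and Z.-N.~Zhu, \emph{Stability of optimal transport on sub-Riemannian manifolds}, arXiv:2610.09688.

\bibitem[KS18]{KS} M.~Kell and S.~Suhr, \emph{On the existence of dual solutions for Lorentzian cost functions}, arXiv:1808.04393.

\bibitem[KLM25]{KLM} J.~Kitagawa, C.~Letrouit and Q.~M\'erigot, \emph{Stability of optimal transport maps on Riemannian manifolds}, preprint, 2025.

\bibitem[LPZ16]{LPZ} J.~Louet, A.~Pratelli and F.~Zeisler, \emph{On the continuity of the total cost in the mass transport problem with relativistic cost functions}, arXiv:1612.06229.

\bibitem[McC20]{McCann} R.~McCann, \emph{Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity}, Camb. J. Math. 8 (2020).

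\bibitem[M\'er26]{Merigot} Q.~M\'erigot, preprint on the sharp stability of Brenier maps, 2026; the result is stated in \cite[Section 1.2]{Ford}.

\bibitem[MS23]{MS} A.~Mondino and S.~Suhr, \emph{An optimal transport formulation of the Einstein equations of general relativity}, J. Eur. Math. Soc. 25 (2023).

\bibitem[O'N83]{ONeill} B.~O'Neill, \emph{Semi-Riemannian Geometry}, Academic Press, 1983.

\bibitem[Suh18]{Suhr} S.~Suhr, \emph{Theory of optimal transport for Lorentzian cost functions}, M\"unster J. Math. 11 (2018).

\end{thebibliography}

\end{document}
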